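\documentclass{elsarticle}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\theoremstyle{definition}
\newtheorem{example}{{\bf Example}}

\def\bfb{{\boldsymbol{b}}}
\def\bfn{{\boldsymbol{n}}}
\def\bfp{{\boldsymbol{p}}}
\def\bfu{{\boldsymbol{u}}}
\def\bfv{{\boldsymbol{v}}}
\def\bfw{{\boldsymbol{w}}}
\def\bfx{{\boldsymbol{x}}}
\def\bfy{{\boldsymbol{y}}}
\def\bfz{{\boldsymbol{z}}}
\def\mQ{\boldsymbol{Q}}
\def\RR{\mathbb{R}}
\def\CCC{\mathcal{C}}
\def\OOO{\mathcal{O}}

\begin{document}

\begin{frontmatter}
\title{An Elementary Proof of the Curvature--Torsion Criterion\\ for Symmetries of Rational Space Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alc\'azar, Hermoso and Muntingh that characterizes the symmetric rational space curves by their curvature, torsion and speed. The Fundamental Theorem of Space Curves, on which the original proof rests, is replaced by the inspection of a single Taylor coefficient. No arc length, moving frame or differential equation is needed. Examples show that the two conditions in the theorem are independent, and that its statement needs a small correction for plane curves.
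\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec-intro}
\noindent Exact methods for finding the symmetries of a rational curve are of interest in Computer Aided Geometric Design, where such curves are a standard way to describe shapes. Most of these methods work in the parameter space. If the curve has a proper parametrization $\bfx$, then each symmetry acts on the parameter by a M\"obius transformation $\varphi$, and the task is to recognize which $\varphi$ occur. This strategy has been applied to isometries \cite{AHM14, AHM15}, to similarities \cite{AHM18}, and to projective maps \cite{BLV, GCSA, HJ}.

For isometries of space, the task was solved by Alc\'azar, Hermoso and Muntingh \cite[Theorem 5]{AHM15}. They show that $\varphi$ comes from a symmetry precisely when it preserves the speed of $\bfx$ and its equation divides a polynomial built from the curvature and torsion. Their proof reparametrizes an arc of the curve by arc length, applies the Fundamental Theorem of Space Curves to it, and extends the resulting congruence to the whole curve. The same route is taken in \cite{AHM18}. The main work is thus done by the Fundamental Theorem, which in turn is proved from the Frenet equations \cite{doCarmo, ONeill, Struik}.

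In this paper we prove the criterion from scratch, using that a nonzero rational function vanishes to finite order. We move $\bfx$ by an isometry until it agrees with $\bfx\circ\varphi$ to second order at one point, and we consider the first Taylor coefficient in which the two differ. The speed and the curvature force this difference to be perpendicular to the osculating plane, while the torsion forces it to be parallel to that plane. Hence there is no such coefficient. Apart from linear algebra and the rules of differentiation, the whole proof uses only Gauss's lemma and the fact that degrees of rational functions multiply under composition.

One point in the statement needs care. The reflection in the plane of a plane curve fixes every point of the curve, so it cannot be seen in the parameter space. It has to be counted as trivial, since otherwise the criterion is false (Example~\ref{ex-plane}). In all other respects we prove the theorem as stated in \cite{AHM15}.

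Section \ref{sec-prelim} contains two lemmas, from which the criterion is deduced in Section~\ref{sec-criterion}. Section \ref{sec-obs}, which is not needed for the proof, gives the examples and compares the argument with earlier ones.

\section{Isometries and rational curves}\label{sec-prelim}
\noindent Fix a nonconstant rational map with real coefficients,
\begin{equation}\label{eq:x}
\bfx:\RR\dashrightarrow\CCC\subset\RR^3,\qquad \bfx(t)=\big(x_1(t),x_2(t),x_3(t)\big),
\end{equation}
where the curve $\CCC$ is the Zariski closure of the image. We suppose that $\CCC$ is not a line. Then $\bfx'\times\bfx''\not\equiv 0$. Otherwise, taking $i$ with $x_i'\not\equiv 0$, all quotients $x_j'/x_i'$ would have derivative zero, and $\CCC$ would be a line. We also suppose that $\bfx$ is \emph{proper}, that is, birational. Thus there is a rational function $r$ of three variables with
\begin{equation}\label{eq:proper}
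r\big(\bfx(t)\big)=t,\qquad \bfx\big(r(\bfp)\big)=\bfp
\end{equation}
for all but finitely many $t\in\RR$ and $\bfp\in\CCC$. After averaging $r$ with its complex conjugate, we may take its coefficients to be real.

We write isometries of $\RR^3$ as $f(\bfp)=\mQ\bfp+\bfb$, with $\mQ$ orthogonal. An isometry is a \emph{symmetry} of $\CCC$ if $f(\CCC)=\CCC$, and the symmetry is \emph{nontrivial} if it moves some point of $\CCC$. The fixed points of $f$ form an affine subspace and $\CCC$ is not a line, so the only trivial symmetries are the identity and, if $\CCC$ is planar, the reflection in its plane. By a \emph{M\"obius transformation} we mean a real rational function of degree one,
\begin{equation}\label{eq:moebius}
\varphi(t)=\frac{at+b}{ct+d},\qquad a,b,c,d\in\RR,\qquad ad-bc\neq 0,
\end{equation}
and we call it \emph{nontrivial} if it is not the identity.

The first lemma is well known \cite{AHM14, SWPD}. We include the standard argument for completeness.

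\begin{lemma}\label{lem-lift}
An isometry $f$ is a symmetry of $\CCC$ if and only if $f\circ\bfx=\bfx\circ\varphi$ for some M\"obius transformation $\varphi$. In that case $f$ is nontrivial if and only if $\varphi$ is.
\end{lemma}

\begin{proof}
``$\Longrightarrow$'': Since $\bfx$ is injective outside a finite set, \eqref{eq:proper} applies to $\bfp=f(\bfx(t))$ for all but finitely many $t$. So $\varphi:=r\circ f\circ\bfx$ is a real rational function with $\bfx\circ\varphi=f\circ\bfx$, and in particular it is not constant. Likewise $\psi:=r\circ f^{-1}\circ\bfx$ is rational, and $\psi\circ\varphi=r\circ\bfx$ is the identity. Hence $\varphi$ has degree one.

``$\Longleftarrow$'': A polynomial $P$ satisfies $P\circ\bfx\equiv0$ if and only if $P\circ\bfx\circ\varphi\equiv 0$. So the images of $\bfx$ and $f\circ\bfx$ have the same Zariski closure, i.e., $\CCC=f(\CCC)$.

Finally, $f$ is trivial if and only if $\bfx\circ\varphi=\bfx$. Applying $r$ shows that this happens exactly when $\varphi$ is the identity.
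\end{proof}

The second lemma is the heart of the proof. It compares two parametrizations through the length, area and signed volume spanned by their derivatives.

\begin{lemma}\label{lem-rigid}
Let $\bfy:\RR\dashrightarrow\RR^3$ be a rational map, and fix a sign $\pm$. Then $\bfy=f\circ\bfx$ for some isometry $f$ with $\det(\mQ)=\pm1$ if and only if
\begin{equation}\label{eq:three}
\begin{gathered}
\|\bfy'\|=\|\bfx'\|,\qquad \|\bfy'\times\bfy''\|=\|\bfx'\times\bfx''\|,\\
\det(\bfy',\bfy'',\bfy''')=\pm\det(\bfx',\bfx'',\bfx''').
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
``$\Longrightarrow$'': An orthogonal matrix $\mQ$ preserves lengths and areas, and it multiplies signed volumes by $\det(\mQ)$.

``$\Longleftarrow$'': Differentiating $\|\bfy'\|^2=\|\bfx'\|^2$ gives $\langle\bfy',\bfy''\rangle=\langle\bfx',\bfx''\rangle$. The identity $\|\bfx'\times\bfx''\|^2=\|\bfx'\|^2\|\bfx''\|^2-\langle\bfx',\bfx''\rangle^2$ then gives $\|\bfy''\|=\|\bfx''\|$.

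Choose $t_0$ where $\bfx,\bfy$ are defined and $\bfx'\times\bfx''\neq0$, and put $\bfu:=\bfy'(t_0)$, $\bfv:=\bfy''(t_0)$. The linearly independent vectors $\bfx'(t_0),\bfx''(t_0)$ have the same lengths and inner product as $\bfu,\bfv$, so some orthogonal matrix $\mQ$ maps them to $\bfu,\bfv$. Composing with the reflection in the span of $\bfu,\bfv$ if necessary, we get $\det(\mQ)=\pm1$. Let $\bfz:=\mQ\bfx+\bfb$, with $\bfb$ such that $\bfz(t_0)=\bfy(t_0)$. Then $\bfy$ and $\bfz$ agree to second order at $t_0$, and
\[
\|\bfy'\|=\|\bfz'\|,\qquad \|\bfy''\|=\|\bfz''\|,\qquad \det(\bfy',\bfy'',\bfy''')=\det(\bfz',\bfz'',\bfz''').
\]

Suppose that $\bfy\neq\bfz$. Being rational, their difference vanishes to finite order at $t_0$. With $h:=t-t_0$, we therefore have
\[
\bfy-\bfz=\bfw h^k+\OOO(h^{k+1}),\qquad \bfw\neq0,\qquad k\geq3.
\]
Substituting this into the three equalities yields
\begin{align*}
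0&=\langle\bfy'+\bfz',\,\bfy'-\bfz'\rangle=2k\,\langle\bfu,\bfw\rangle\,h^{k-1}+\OOO(h^{k}),\\
0&=\langle\bfy''+\bfz'',\,\bfy''-\bfz''\rangle=2k(k-1)\,\langle\bfv,\bfw\rangle\,h^{k-2}+\OOO(h^{k-1}),\\
0&=\det(\bfy',\bfy'',\bfy'''-\bfz''')+\OOO(h^{k-2})\\
 &=k(k-1)(k-2)\det(\bfu,\bfv,\bfw)\,h^{k-3}+\OOO(h^{k-2}),
\end{align*}
where for the determinants we used that $\bfy'-\bfz'$ and $\bfy''-\bfz''$ are $\OOO(h^{k-2})$. So $\bfw$ is orthogonal to $\bfu$ and $\bfv$, and it also lies in their span. This contradicts $\bfw\neq0$, and we conclude that $\bfy=\mQ\bfx+\bfb$.
\end{proof}

\section{The symmetry criterion}\label{sec-criterion}
\noindent We use the notation of \cite{AHM15}, in which all signs $\pm$ and $\mp$ are linked. The squared curvature and the torsion of $\bfx$ are the rational functions
\begin{equation}\label{eq:kt}
\kappa_\bfx^2:=\frac{\|\bfx'\times\bfx''\|^2}{\|\bfx'\|^6}=\frac{A}{B},\qquad
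\tau_\bfx:=\frac{\det(\bfx',\bfx'',\bfx''')}{\|\bfx'\times\bfx''\|^2}=\frac{C}{D},
\end{equation}
with $A/B$ and $C/D$ in lowest terms. They define the polynomials
\[
K_\bfx(t,s):=A(t)B(s)-A(s)B(t),\qquad T^\pm_\bfx(t,s):=C(t)D(s)\mp C(s)D(t),
\]
and $G^\pm_\bfx:=\gcd(K_\bfx,T^\pm_\bfx)$, where $\gcd(0,0):=0$. The \emph{M\"obius-like} polynomial of the transformation \eqref{eq:moebius} is
\[
F(t,s):=(ct+d)s-(at+b).
\]

\begin{theorem}[Alc\'azar, Hermoso, Muntingh]\label{thm-main}
The curve $\CCC$ in \eqref{eq:x} admits a nontrivial symmetry with $\det(\mQ)=\pm1$ if and only if, for some nontrivial M\"obius transformation $\varphi$, the M\"obius-like polynomial $F$ divides $G^\pm_\bfx$ and
\begin{equation}\label{eq:speed}
\|(\bfx\circ\varphi)'\|=\|\bfx'\|.
\end{equation}
\end{theorem}

In \cite{AHM15} it is also assumed that $\bfx$ has rational coefficients and that $\CCC$ is not a circle. Neither assumption is used here.

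\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\varphi$ be any M\"obius transformation and put $\bfy:=\bfx\circ\varphi$. By the chain rule, $\bfy^{(j)}$ equals $(\varphi')^j\cdot(\bfx^{(j)}\circ\varphi)$ plus a combination of the $\bfx^{(i)}\circ\varphi$ with $1\leq i<j$. Hence
\[
\bfy'\times\bfy''=(\varphi')^3\cdot(\bfx'\times\bfx'')\circ\varphi,\quad
\det(\bfy',\bfy'',\bfy''')=(\varphi')^6\cdot\det(\bfx',\bfx'',\bfx''')\circ\varphi,
\]
so that $\kappa^2_\bfy=\kappa^2_\bfx\circ\varphi$ and $\tau_\bfy=\tau_\bfx\circ\varphi$.

As a polynomial in $s$, $F$ is linear with root $\varphi(t)$, and its coefficients are coprime because $ad-bc\neq0$. By Gauss's lemma, $F$ divides a polynomial $P(t,s)$ if and only if $P\big(t,\varphi(t)\big)\equiv0$. Taking $P=K_\bfx$ and $P=T^\pm_\bfx$ gives
\[
F\text{ divides }G^\pm_\bfx\quad\Longleftrightarrow\quad \kappa^2_\bfy=\kappa^2_\bfx\ \text{ and }\ \tau_\bfy=\pm\tau_\bfx.
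\]
By \eqref{eq:kt}, these two equalities together with \eqref{eq:speed} are equivalent to \eqref{eq:three}. By Lemma~\ref{lem-rigid}, the two conditions of the theorem therefore hold for $\varphi$ if and only if $\bfx\circ\varphi=f\circ\bfx$ for an isometry $f$ with $\det(\mQ)=\pm1$. Both implications now follow from Lemma~\ref{lem-lift}.
\end{proof}

\section{Examples and comparison}\label{sec-obs}

\subsection{Independence of the two conditions}
\noindent The conclusion of \cite{AHM15} asks whether the divisibility condition and the speed condition \eqref{eq:speed} are independent for rational curves. Helical Pythagorean-hodograph curves \cite{Farouki} show that they are.

\begin{example}\label{ex-indep}
Let $p(t):=1+t^2$ and $q(t):=1+(1-t)^2$, which are interchanged by $\varphi(t)=1-t$. For $j=1,2$, let $\bfx$ be a polynomial curve with
\[
\bfx'=q^j\bfn,\qquad \bfn(t):=(1-t^2,\ 2t,\ 1+t^2).
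\]
The degree of $\RR(t)$ over $\RR(x_1,x_2,x_3)$ divides both $\deg x_1=2j+3$ and $\deg(x_1+x_3)=2j+1$, so it equals one and $\bfx$ is proper. From $\|\bfn\|^2=2p^2$, $\|\bfn\times\bfn'\|^2=8p^2$ and $\det(\bfn,\bfn',\bfn'')=8$, we find
\[
\|\bfx'\|=\sqrt2\,pq^j,\qquad \kappa_\bfx=\tau_\bfx=\frac{1}{p^2q^j}.
\]
In particular, neither curve is planar. For $j=1$, the transformation $\varphi$ satisfies \eqref{eq:speed}, but $F=s+t-1$ does not divide $K_\bfx$. For $j=2$, the polynomial $F$ divides $G^+_\bfx$, but \eqref{eq:speed} fails.

In fact, for $j=2$ the curve has no nontrivial symmetry at all. A M\"obius transformation $\psi$ that preserves the speed satisfies
\begin{equation}\label{eq:pq}
|\psi'|\cdot(pq^2)\circ\psi=pq^2.
\end{equation}
Since $pq^2\geq1$ on $\RR$, the derivative $\psi'$ has no real pole, so $\psi$ is affine. It then permutes the simple roots $\pm i$ of $pq^2$, as well as the double roots $1\pm i$. Hence it fixes their midpoints $0$ and $1$, and it is the identity. Condition \eqref{eq:speed} therefore cannot be dropped from Theorem \ref{thm-main}.
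\end{example}

\subsection{A remark on plane curves}
\noindent In \cite{AHM15} only the identity of $\RR^3$ is called a trivial symmetry. This agrees with our convention unless $\CCC$ is planar and $\det(\mQ)=-1$. In that case the change of convention is necessary.

\begin{example}\label{ex-plane}
With $p,q$ as above, let $\bfx$ be the polynomial curve with $\bfx(0)=0$ and $\bfx'=q^2\cdot(1-t^2,\,2t,\,0)$. It is proper, because $x_1$ and $x_2$ have the coprime degrees $7$ and $6$. The reflection in the plane $x_3=0$ leaves the curve invariant and has $\det(\mQ)=-1$. However, the speed is $pq^2$, so \eqref{eq:speed} takes the form \eqref{eq:pq}, which no nontrivial M\"obius transformation satisfies.
\end{example}

\subsection{Comparison to previous proofs}
\noindent The statement of Lemma \ref{lem-rigid} is classical. It is the uniqueness half of the Fundamental Theorem of Space Curves, for rational curves with an arbitrary parameter. Gutkin \cite{Gutkin} gives related formulations in terms of norms of derivatives and the volumes they span, which he derives from the Frenet equations. What is simplified here is the proof.

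The proofs in \cite{AHM15, AHM18} construct the arc length function and its local inverse, and transport the invariants to the new parameter. They then cite the Fundamental Theorem from \cite{doCarmo}. Its proof requires constructing the Frenet frames, deriving their differential equations, and showing that a quantity comparing the two frames is conserved. As this only gives a congruence of arcs, the irreducibility of $\CCC$ is needed at the end. Arc length can be avoided \cite{ONeill, SB}, but the frames, their equations and the conserved quantity remain. In Lemma \ref{lem-rigid} all of this is replaced by three leading terms, and the outcome is at once an identity of rational maps. In the other direction, we need neither B\'ezout's theorem nor a separate lemma on the reality of $\varphi$.

For projective equivalence, G\"oz\"utok, \c{C}oban, Sa\u{g}{\i}ro\u{g}lu and Alc\'azar \cite{GCSA} also work with rational functions only. They show that the quotient of two matrices of derivatives has derivative zero. This calls for a lemma on the invertibility of these matrices, and it excludes plane curves. Our argument differentiates no matrix, and it treats planar and nonplanar curves alike.

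Two ingredients of Lemma \ref{lem-rigid} are borrowed. Aligning the curves at one point is the first step of the textbook proofs, and in \cite[\S 4]{AHM15} the matrix $\mQ$ is computed from the first two derivatives at a point, once it is known to exist. Comparing Taylor coefficients is a standard way to prove uniqueness. The closest use of it that we know is the classical treatment of analytic curves \cite[\S 1--8]{Struik}, where the Frenet equations generate the whole series in the arc length parameter. Looking only at the first coefficient of the \emph{difference} of the curves is what makes those equations unnecessary.

\section{Conclusion}\label{sec-conclusion}
\noindent The curvature--torsion criterion reduces to the fact that a vector which is both parallel and perpendicular to a plane is zero. The reduction uses rationality only to guarantee a finite order of vanishing. Lemma \ref{lem-rigid} therefore holds, with the same proof, for real analytic curves on an interval. For curves that are merely smooth the argument does not apply, and the classical proofs are still needed.

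\end{document}
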